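# The sharp rate of the hydrostatic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scaled Navier–Stokes equations with aspect ratio $\varepsilon$ are known to converge to the primitive equations at the rate $O(\varepsilon)$ in the maximal $L^p$-$L^q$ regularity norm. We determine the exact rate for all $1/p+1/q\le1$, uniformly in time, both with and without the usual assumption on the initial vertical velocity. With that assumption the rate is $\varepsilon^{\min\{2,\;3-2/p-2/q,\;4-2/p-4/q\}}$, up to an explicit logarithm on one borderline. For large data of scaling-critical regularity we also prove that the full velocity converges at the optimal rate $\varepsilon^2$ at all positive times.

## 1. Results

### 1.1 Setting

On $\Omega=(\mathbb R/\mathbb Z)^2\times(\mathbb R/2\mathbb Z)$, with points $(x,z)$, consider
$$
\begin{aligned}
\partial_tv+u\cdot\nabla v-\Delta v+\nabla_HP&=0,\\
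\varepsilon^2(\partial_tw+u\cdot\nabla w-\Delta w)+\partial_zP&=0,\qquad \operatorname{div}u=0,
\end{aligned}\tag{NS$_\varepsilon$}
$$
where $u=(v,w)$, the functions $v,P$ are even in $z$, and $w$ is odd. For $\varepsilon=0$ these are the primitive equations.

Let $\bar f$ be the vertical mean of $f$, and let $\partial_z^{-1}f$ be the vertical primitive of $f-\bar f$ with zero vertical mean. Call a horizontal field $v$ *admissible* if it is even in $z$, has mean zero, and satisfies $\operatorname{div}_H\bar v=0$. It determines
$$w[v]=-\partial_z^{-1}\operatorname{div}_Hv,\qquad u[v]=(v,w[v]).$$
Zero mean is only a normalization: a Galilean transformation extends all error estimates below to arbitrary means.

Given an admissible $v_0$, let $(v_\varepsilon,w_\varepsilon)$ and $(v,w)$ be the solutions with datum $u_0=(v_0,w_0)=u[v_0]$ for $\varepsilon>0$ and for $\varepsilon=0$. Put
$$V=v_\varepsilon-v,\qquad W=w_\varepsilon-w.$$
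Throughout, $1<p,q<\infty$ and $1/p+1/q\le1$. Set $s=2-2/p$, $X=B^s_{q,p}(\Omega)$, and
$$\mathbb E_0(T)=L^p(0,T;L^q),\qquad \mathbb E_1(T)=L^p(0,T;W^{2,q})\cap W^{1,p}(0,T;L^q).$$
We omit $T$ when $T=\infty$.

### 1.2 Previous results

Azérad and Guillén [1] proved weak convergence. Li and Titi [14] proved $(V,\varepsilon W)=O(\varepsilon)$, uniformly in time, in two settings:

- in $L^\infty L^2\cap L^2H^1$, for Leray–Hopf solutions with $v_0\in H^1$;
- in $L^\infty H^1\cap L^2H^2$, for strong solutions with $v_0\in H^2$.

Furukawa, Giga, Hieber, Hussein, Kashiwabara and Wrona [5] proved
$$\|(V,\varepsilon W)\|_{\mathbb E_1(T)}\le C\varepsilon\qquad\text{if } v_0,w_0\in X,\tag{1}$$
under their Assumption (A): $\frac1p+\frac1q\le1$ if $q\ge2$, and $\frac2{3p}+\frac4{3q}\le1$ if $q\le2$.

Later, the rate $O(\varepsilon)$ was obtained in $L^\infty_xL^q_z$ for data with one horizontal derivative [8], and for small $v_0\in\dot B^{1/2}_{2,1}\cap\dot B^{3/2}_{2,1}$ [12]. The limit has also been justified for no-slip boundaries [7], for small data in a critical anisotropic space [13], and for other scalings of the viscosity [6, 15]. The equations formally suggest an error of order $\varepsilon^2$. To my knowledge, neither a rate better than $O(\varepsilon)$ nor a lower bound has been proved for this problem.

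### 1.3 New results

Define
$$d=\max\Big\{\frac2q,\frac4q-1\Big\},\qquad \alpha=1+s-d=\min\Big\{3-\frac2p-\frac2q,\ 4-\frac2p-\frac4q\Big\}.$$
Then $\alpha>1-1/q$, and Assumption (A) says exactly that $\alpha\ge1$. We use two Banach spaces of data:
$$\mathcal X_1=\{v_0\in X\text{ admissible}\},\qquad \mathcal X_2=\{v_0\in\mathcal X_1:\ w[v_0]\in X\}.$$
The second is the class in (1). For $m\in\{1,2\}$ and $0<\varepsilon\le\frac12$ put
$$
r_m(\varepsilon)=\begin{cases}\varepsilon^{\min\{m,\alpha\}},&\alpha\ne m,\\ \varepsilon^m|\log\varepsilon|^\lambda,&\alpha=m,\end{cases}
\qquad
\lambda=\begin{cases}1-\frac1p,&q\ge2,\\ 1-\frac1p-\frac1q,&q<2.\end{cases}
$$

**Theorem A (rates).** Let $v_0\in\mathcal X_m$ be of any size. There are $\varepsilon_0,C>0$, depending on $v_0,p,q$, such that for $\varepsilon\le\varepsilon_0$ the system (NS$_\varepsilon$) has a unique global solution with $v_\varepsilon\in\mathbb E_1$, and:

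(a) $\|V\|_{\mathbb E_1}\le Cr_m(\varepsilon)$.

(b) If $m=2$ and $\alpha\ge1$, then $\|(V,\varepsilon W)\|_{\mathbb E_1}\le Cr_2(\varepsilon)$. This norm is $o(\varepsilon)$ even when $\alpha=1$. In particular $w_\varepsilon\to w$ in $\mathbb E_1$.

(c) If $\alpha\ge1$ and $v_0,\nabla_Hv_0\in X$, then $\|(V,\varepsilon W)\|_{\mathbb E_1}\le C\varepsilon^2$.

**Theorem B (sharpness).** Fix $m\in\{1,2\}$ and $0<T\le\infty$. Let $\mathcal U$ be a sufficiently small open ball about $0$ in $\mathcal X_m$. There are $c,C>0$ such that, for small $\varepsilon$,
$$c\,r_m(\varepsilon)\le\sup_{v_0\in\mathcal U}\|V\|_{\mathbb E_1(T)}\le C\,r_m(\varepsilon).$$
Moreover, for every positive function $\omega(\varepsilon)\to0$, a residual set of data $v_0\in\mathcal U$ satisfies
$$\limsup_{\varepsilon\to0}\frac{\|V\|_{\mathbb E_1(T)}}{\omega(\varepsilon)r_m(\varepsilon)}=\infty.$$

Thus (1) improves under its own hypotheses for every $(p,q)$ that it covers. For $1/p+1/q<1/2$ the rate is $\varepsilon^2$. When $\alpha<1$, convergence still holds but (1) is false, so Assumption (A) is the exact threshold for first order convergence.

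For $p=q=2$ the norm of $\mathbb E_1$ controls $L^\infty H^1\cap L^2H^2$, and the comparison is as follows.

| Data | Previous rate in this norm | New rate |
|---|---|---|
| $v_0\in H^1$ | none | $O\big(\varepsilon\sqrt{\log(1/\varepsilon)}\big)$, sharp |
| $v_0,w_0\in H^1$ | $O(\varepsilon)$ [5] | $o(\varepsilon)$, sharp |
| $v_0\in H^2$ | $O(\varepsilon)$ [14] | $O(\varepsilon^2)$, sharp |

The loss below $\varepsilon^2$ is caused entirely by the initial layer. Let $\mathcal C_q$ be the closure of the smooth admissible fields in $B^{2/q}_{q,\infty}$. The index $2/q$ is critical for the primitive equations [9]. The space $\mathcal C_q$ contains $\mathcal X_1$, and every admissible Hölder continuous field belongs to $\mathcal C_q$ for large $q$.

**Theorem C (critical data).** Let $1<q<\infty$ and $v_0\in\mathcal C_q$. For $\varepsilon\le\varepsilon_0(v_0,q)$, the mild solution of (NS$_\varepsilon$), defined in §4, is global and smooth for $t>0$. For every $\kappa\in(\max\{\frac12,1-\frac1q\},1)$, $n\in\mathbb N$ and $t_*>0$,
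$$t^{-1/2}\|V(t)\|_{L^q}+\|\nabla V(t)\|_{L^q}+\|W(t)\|_{L^q}\le C_\kappa\,\varepsilon^2t^{-\kappa}\qquad(0<t\le1),$$
$$\|(V,W)(t)\|_{C^n}\le C_{n,t_*}\,\varepsilon^2e^{-t}\qquad(t\ge t_*).$$
The order is optimal: if $\varepsilon^{-2}V\to0$ in $\mathcal D'((0,\infty)\times\Omega)$ along some sequence $\varepsilon\to0$, then $v_\varepsilon\equiv v$ for all $\varepsilon$.

**Method.** We eliminate $w$ and $P$ and obtain a semilinear heat equation for $v$ alone, with bounds uniform in $\varepsilon$. The error is then governed by one explicit quadratic term, which we estimate from above and below. The use of maximal regularity with uniform multiplier bounds comes from [5]. We also use anisotropic Hölder estimates as in [10], Kato's method [11], and a logarithmic splitting in the spirit of Brezis and Gallouet [3].

## 2. A closed equation for the horizontal velocity

### 2.1 Notation and standard facts

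Implicit constants never depend on $\varepsilon$. Write $\|f\|=\|f\|_{L^q}$, and let $\|f\|_{q_1,q_2}$ be the norm of $L^{q_1}_x(L^{q_2}_z)$. Let $f=\sum_{j\ge0}\Delta_jf$ be a Littlewood–Paley decomposition with radial symbols. Put
$$|f|_r=\sum_j2^{jr}\|\Delta_jf\|,\qquad \rho=1+\frac1q,\qquad q^*=\max\{q,q'\}.$$
Young's inequality in mixed norms gives Bernstein's inequality, and hence
$$\|f\|_{q_1,q_2}\lesssim|f|_{2/q-2/q_1+(1/q-1/q_2)_+}\qquad(q_1\ge q).\tag{2}$$
The operator $\partial_z^{-1}$ maps $L^1_z$ to $L^\infty_z$. By (2) and Hölder's inequality,
$$\|f\|_{\infty,q^*}\lesssim|f|_d,\qquad \|\partial_z^{-1}(fg)\|\lesssim\|fg\|_{q,1}\lesssim\min\big\{\|f\|_{\infty,q^*}\|g\|,\ |f|_{d/2}|g|_{d/2}\big\}.\tag{3}$$
For the last bound, put both factors in $L^{2q}_xL^2_z$.

We use the $J$-method of real interpolation [2] in the following form. If $\nu>0$, $0<\theta<1$, $\|f_j\|_{Y_0}\le c_j2^{-j\theta\nu}$ and $\|f_j\|_{Y_1}\le c_j2^{j(1-\theta)\nu}$, then
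$$\Big\|\sum_j f_j\Big\|_{(Y_0,Y_1)_{\theta,r}}\lesssim\|(c_j)\|_{\ell^r}.\tag{4}$$

Let $A_\varepsilon=-\partial_z^2-\varepsilon^2\Delta_H$. Let $A_\varepsilon^{-1}$ have symbol $(\xi_3^2+\varepsilon^2|\xi_H|^2)^{-1}$ for $\xi_3\neq0$, and $0$ for $\xi_3=0$. The operators
$$\partial_z^2A_\varepsilon^{-1},\qquad \varepsilon\partial_i\partial_zA_\varepsilon^{-1},\qquad\varepsilon^2\partial_i\partial_jA_\varepsilon^{-1}\qquad(i,j\in\{1,2\})$$
are uniformly bounded on $L^q$. Indeed, their symbols are anisotropic dilates of double Riesz symbols, and the Marcinkiewicz condition is invariant under such dilations (cf. [5, §4.2]).

We write $M_\varepsilon$ for any matrix of fixed linear combinations of operators of the last two types. Factoring out $\varepsilon\partial_i\partial_z^{-1}$ gives
$$\|M_\varepsilon f\|\lesssim\min\{\|f\|,\ \varepsilon\|\nabla_H\partial_z^{-1}f\|\}.\tag{5}$$
In particular $M_\varepsilon\to0$ strongly on $L^q$.

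### 2.2 The equation

For $u=(v,w)=u[v]$, define $Q(v)=\sum_{i,l=1}^3\partial_iu_l\,\partial_lu_i=\operatorname{div}\operatorname{div}(u\otimes u)$. It has the two forms
$$
\begin{aligned}
Q(v)&=\operatorname{div}_H\big[\operatorname{div}_H(v\otimes v)+2\partial_z(wv)\big]-2\partial_z(w\operatorname{div}_Hv)\\
&=\operatorname{tr}\big((\nabla_Hv)^2\big)+(\operatorname{div}_Hv)^2+2\partial_zv\cdot\nabla_Hw .
\end{aligned}\tag{6}
$$
Taking the divergence in (NS$_\varepsilon$) gives $A_\varepsilon P=\varepsilon^2Q(v)$ for $\varepsilon>0$. Equivalently,
$$-\Delta_H\bar P=\operatorname{div}_H\overline{u\cdot\nabla v},\qquad P-\bar P=\varepsilon^2A_\varepsilon^{-1}Q(v).$$
These two formulas also hold for $\varepsilon=0$. Let $\mathbb Pf=f+\nabla_H(-\Delta_H)^{-1}\operatorname{div}_H\bar f$, which is bounded on $L^q$. We obtain
$$
\begin{gathered}
\partial_tv-\Delta v+B_\varepsilon(v)=0,\qquad B_\varepsilon=B_0+D_\varepsilon,\\
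B_0(v)=\mathbb P(u\cdot\nabla v),\qquad D_\varepsilon(v)=\varepsilon^2\nabla_HA_\varepsilon^{-1}Q(v).
\end{gathered}\tag{7}
$$
The map $B_\varepsilon$ preserves admissibility. Conversely, let an admissible $v$ solve (7), and define $P$ as above. The left side of the vertical momentum equation is odd in $z$ and has $z$-derivative $\varepsilon^2Q-A_\varepsilon P=0$. It therefore vanishes. So (7) is equivalent to (NS$_\varepsilon$).

Put $R(v)=\partial_z^{-1}Q(v)$. We have two representations of $D_\varepsilon$:
$$D_\varepsilon(v)=M_\varepsilon\operatorname{div}_H(v\otimes v)+M_\varepsilon\partial_z(wv)+\varepsilon M_\varepsilon(w\operatorname{div}_Hv),\tag{8}$$
$$\big(D_\varepsilon,\ \varepsilon w[D_\varepsilon]\big)=\varepsilon\big(\varepsilon\nabla_H\partial_z,\,-\varepsilon^2\Delta_H\big)A_\varepsilon^{-1}R=\varepsilon M_\varepsilon R.\tag{9}$$

We use the same letters for quadratic maps and their symmetric bilinear forms. These forms are defined on all fields with $\operatorname{div}_H\bar a=0$, regardless of parity. They commute with translations, so they obey the Leibniz rule.

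**Lemma 1.** For such fields $a,b$ and $0\le\varepsilon\le1$,
$$\big\||u[a]||\nabla b|\big\|+\big\||u[b]||\nabla a|\big\|+\|B_\varepsilon(a,b)\|\lesssim\min\big\{|a|_\rho|b|_\rho,\ |a|_{1+2/q}\|b\|_{W^{1,q}}\big\},\tag{10}$$
$$\|\partial_z^{-1}(\partial_za\cdot\nabla_Hw[b])\|\lesssim\|a\|_{\infty,q^*}\|b\|_{W^{2,q}},\tag{11}$$
$$\|R(a,b)\|\lesssim|a|_{1+d/2}|b|_{1+d/2}+\|a\|_{\infty,q^*}\|b\|_{W^{2,q}}+\|b\|_{\infty,q^*}\|a\|_{W^{2,q}}.\tag{12}$$

*Proof.* Let $[a](x)=\|a(x,\cdot)\|_{L^q_z}+\|\nabla a(x,\cdot)\|_{L^q_z}$. Then $\sup_z|u[a]|\lesssim[a]$. So the first two terms in (10) are bounded by $C\|[a][b]\|_{L^q_x}$. By (2),
$$\|[a]\|_{L^{2q}}\lesssim|a|_\rho,\qquad \|[a]\|_{L^\infty}\lesssim|a|_{1+2/q}.$$
This proves (10) for those two terms. They control $B_\varepsilon(a,b)$ by (7), (8) and $\partial_zw[a]=-\operatorname{div}_Ha$.

For (11), write
$$\partial_za\cdot\nabla_Hw[b]=\partial_z(a\cdot\nabla_Hw[b])+a\cdot\nabla_H\operatorname{div}_Hb.$$
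The first term contributes at most $C\|a\|_{\infty,q}\|\nabla_Hw[b]\|_{q,\infty}\lesssim\|a\|_{\infty,q^*}\|b\|_{W^{2,q}}$. The second is covered by (3). Finally, (12) follows from (3), (11) and the second line of (6). ∎

## 3. The size of the non-hydrostatic term

Let $\mathcal N(f)=\|f\|_X\|f\|_{W^{2,q}}$ and $\sigma=(s+2)/2=2-1/p$. Then $\rho\le\sigma$. If $\alpha\ge1$, also $1+d/2\le\sigma$.

Interpolation gives $|f|_{s+\beta}|f|_{2-\beta}\lesssim\mathcal N(f)$ for $0<\beta<2-s$. Consequently
$$|f|_\sigma^2\lesssim\mathcal N(f),\qquad\sum_{j\le k}2^{j(s+\beta)}2^{k(2-\beta)}\|\Delta_jf\|\|\Delta_kf\|\lesssim\mathcal N(f).\tag{13}$$
The second bound holds for every $\beta>0$, because the summands are nonincreasing in $\beta$.

**Proposition 2.** Let $v\in W^{2,q}$ be admissible and $0<\varepsilon\le\frac12$.

1. $\|D_\varepsilon(v)\|\lesssim r_1(\varepsilon)\,\mathcal N(v)$.
2. If $\alpha\ge1$ and $u=u[v]\in W^{2,q}$, then $\|D_\varepsilon(v)\|+\varepsilon\|w[D_\varepsilon(v)]\|\lesssim r_2(\varepsilon)\,\mathcal N(u)$.

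*Proof of 1.*

**Case $\alpha>1$.** Here $d<s$, so $\|v\|_{\infty,q^*}\lesssim\|v\|_X$. Apply (9), (12) and (13).

**Case $\alpha=1$.** Here $d=s$. Normalize $\|v\|_X=1$. Choose integers $J\ge0$ and $L\simeq|\log\varepsilon|$ with
$$\|v\|_{W^{2,q}}\simeq2^{2J/p},\qquad 2^{-L/p}\le\varepsilon.$$
Put $v^\flat=\sum_{j<J-L}\Delta_jv$ and $v^\sharp=v-v^\flat$, so that
$$D_\varepsilon(v)=D_\varepsilon(v^\flat,v+v^\sharp)+D_\varepsilon(v^\sharp).$$
By (10), the first term has norm at most
$$C|v^\flat|_\sigma|v|_\sigma\lesssim2^{(J-L)/p}2^{J/p}\lesssim\varepsilon\mathcal N(v).$$
By (9) and (12), it remains to prove $\|v^\sharp\|_{\infty,q^*}\lesssim L^\lambda$.

The blocks with $j>J$ contribute at most $C\sum_{j>J}2^{j(s-2)}2^{2J/p}\lesssim1$. There are at most $L+1$ other blocks, and the numbers $c_j=2^{js}\|\Delta_jv\|$ are bounded in $\ell^p$. If $q\ge2$, these blocks contribute at most $C\sum c_j\lesssim L^{1-1/p}$.

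If $q<2$, then $s=4/q-1$, and (2) gives for every $x$
$$\|\Delta_jv(x,\cdot)\|_{L^q_z}\lesssim c_j2^{-j(2/q-1)},\qquad\|\Delta_jv(x,\cdot)\|_{L^\infty_z}\lesssim c_j2^{j/q'}.$$
Use (4) with $\nu=1/q$ and $(L^q,L^\infty)_{2-q,q'}=L^{q'}$. The contribution is at most $C(\sum c_j^{q'})^{1/q'}\lesssim L^{1/q'-1/p}$, as required.

**Case $\alpha<1$.** Use (8). By (10), its last term is $O(\varepsilon\mathcal N(v))$. Expand the other two terms in pairs of blocks $a=\Delta_jv$, $b=\Delta_kv$ with $j\le k$. All resulting products have frequencies $O(2^k)$.

Let $g$ be $\operatorname{div}_H(a\otimes b)$ or $\operatorname{div}_H(b\otimes a)$. By (3), $\|g\|_{q,1}\lesssim2^{jd+k}\|a\|\|b\|$. Decompose $g-\bar g$ into vertical blocks $g_n$ with $|\xi_3|\simeq2^n$, $n\ge0$. By (5) and Bernstein's inequality in $z$,
$$\|M_\varepsilon g_n\|\lesssim\min\{1,\varepsilon2^{k-n}\}\|g_n\|\lesssim(\varepsilon2^{k-n})^\alpha2^{n(1-1/q)}\|g\|_{q,1}.$$
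Since $\alpha>1-1/q$, we can sum over $n$. As $d=s+1-\alpha$, this gives
$$\|M_\varepsilon g\|\lesssim\varepsilon^\alpha2^{j(s+1-\alpha)}2^{k(1+\alpha)}\|a\|\|b\|.\tag{14}$$

Now let $g$ be $w[a]b$ or $w[b]a$. Put the factor $w[\cdot]$ in $L^\infty_z$ and the low frequency factor in $L^\infty_x$. Together with (10), this gives
$$\|g\|+2^{-j}\|\partial_zg\|\lesssim2^{k+2j/q}\|a\|\|b\|.$$
By (5),
$$\|M_\varepsilon\partial_zg\|\lesssim\min\{2^j,\varepsilon2^k\}\,2^{k+2j/q}\|a\|\|b\|.$$
Since $2/q\le s$, this too is bounded by the right side of (14). Sum using (13) with $\beta=1-\alpha$.

*Proof of 2.* By (9), we must bound $\varepsilon\|M_\varepsilon R(v)\|$.

**Case $1\le\alpha<2$.** For $j\le k$, the definition of $Q$ and (3) give
$$\|R(\Delta_jv,\Delta_kv)\|\lesssim2^{j(1+d)+k}\|\Delta_ju\|\|\Delta_ku\|.$$
By (5), applying $M_\varepsilon$ gains the factor $\min\{1,\varepsilon2^k\}\le(\varepsilon2^k)^{\alpha-1}$. Since $1+d=s+2-\alpha$, we conclude by (13) with $\beta=2-\alpha$.

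**Case $\alpha>2$.** By (3) and (5),
$$\|M_\varepsilon R(v)\|\lesssim\varepsilon\|\nabla_HR(v)\|\lesssim\varepsilon|u|_{1+d}\|u\|_{W^{2,q}}.\tag{15}$$
This suffices because $1+d<s$.

**Case $\alpha=2$.** Now $1+d=s$ and $q>2$. Choose $L\simeq|\log\varepsilon|$ with $2^{-Ld/2}\le\varepsilon$. Put $v^\flat=\sum_{j\le L}\Delta_jv$ and $v^\sharp=v-v^\flat$. We have $|u[v^\flat]|_s\lesssim L^{1-1/p}\|u\|_X$, so (15) gives $\|M_\varepsilon R(v^\flat)\|\lesssim\varepsilon L^\lambda\mathcal N(u)$. By (3), the remainder satisfies
$$\|R(v^\sharp,v+v^\flat)\|\lesssim|u[v^\sharp]|_{1+d/2}|u|_{1+d/2}\lesssim2^{-Ld/2}\|u\|_X^2\lesssim\varepsilon\mathcal N(u).\qquad∎$$

## 4. Proof of Theorem C

### 4.1 Local theory, uniformly in $\varepsilon$

Put $\mathcal If(t)=\int_0^te^{(t-\tau)\Delta}f(\tau)\,d\tau$. The first nonzero eigenvalue of $-\Delta$ is $\pi^2>2$. For $f$ of mean zero and $r>r_0$ we therefore have the standard estimate
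$$|e^{t\Delta}f|_r\lesssim t^{-(r-r_0)/2}e^{-2t}\|f\|_{B^{r_0}_{q,\infty}}.\tag{16}$$
Let $\gamma=\rho/2-1/q=1-\rho/2$. Let $K_n(T)$ be the space of continuous admissible functions $a:(0,T)\to B^{\rho+n}_{q,1}$ with finite norm
$$\|a\|_{K_n(T)}=\sum_{i\le n}\sup_{0<t<T}t^{\gamma+i/2}|\nabla^ia(t)|_\rho.$$
A *mild solution* is a solution of
$$v_\varepsilon=e^{t\Delta}v_0-\mathcal IB_\varepsilon(v_\varepsilon)$$
that is continuous in $B^\rho_{q,1}$ for $t>0$ and satisfies $\|v_\varepsilon\|_{K_0(T)}\to0$ as $T\to0$.

**Lemma 3.** Let $v_0\in\mathcal C_q$ and $0\le\varepsilon\le1$. There is a unique maximal mild solution. It is smooth for $t>0$, and its lifespan is bounded below uniformly in $\varepsilon$. The following hold uniformly in $\varepsilon$.

(i) For each $r>2/q$, $\ t^{r/2-1/q}|v_\varepsilon(t)|_r\to0$ as $t\to0$.

(ii) Given $n$ and $N$, there is $h_0>0$ with this property. If $|v_\varepsilon(t_0)|_\rho\le N$, then the solution exists up to $t_0+h_0$, and $|v_\varepsilon(t_0+h)|_{\rho+n}\le C(n,N,h)$ for $0<h\le h_0$.

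(iii) If $\|v_0\|_{B^{2/q}_{q,\infty}}$ is small enough, depending on $n$, then $v_\varepsilon\in K_n(\infty)$.

*Proof.* Let $a,b$ have norm one in $K_n(T)$. By (10) and the Leibniz rule, $\|\nabla^iB_\varepsilon(a,b)(\tau)\|\lesssim\tau^{-2\gamma-i/2}$ for $i\le n$. By (16),
$$|\nabla^i\mathcal IB_\varepsilon(a,b)(t)|_\rho\lesssim\int_0^{t/2}t^{-\frac{\rho+i}2}\tau^{-2\gamma}d\tau+\int_{t/2}^t(t-\tau)^{-\frac\rho2}t^{-2\gamma-\frac i2}d\tau\lesssim t^{-\gamma-\frac i2}.$$
So $\mathcal IB_\varepsilon$ is a bounded bilinear map on $K_n(T)$, uniformly in $\varepsilon$ and $T\le\infty$. Whenever $\|e^{t\Delta}v_0\|_{K_n(T)}$ is small, Picard iteration gives a solution of at most twice that norm. Uniqueness follows from the same estimate in $K_0$ on short intervals.

By (16), $\|e^{t\Delta}f\|_{K_n(T)}$ is bounded by $C\|f\|_{B^{2/q}_{q,\infty}}$ and by $CT^\gamma|f|_\rho$. This proves (iii) and (ii), and (ii) gives smoothness.

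By density, $t^{r/2-1/q}|e^{t\Delta}v_0|_r\to0$ as $t\to0$ for every $r>2/q$. This gives the uniform lifespan and, by interpolation, (i) for $r\ge\rho$. For $2/q<r<\rho$, use
$$|\mathcal IB_\varepsilon(v_\varepsilon)(t)|_r\lesssim\|v_\varepsilon\|_{K_0(t)}^2\int_0^t(t-\tau)^{-r/2}\tau^{-2\gamma}d\tau\lesssim\|v_\varepsilon\|_{K_0(t)}^2\,t^{1/q-r/2}.\qquad∎$$

In the rest of §4 and in §5, constants may depend on $v_0$.

### 4.2 The limit solution

We use the theorem of Cao and Titi [4] in the periodic form stated in [14, §3]; see also [9]. *For admissible $H^1$ data, the primitive equations have a unique global strong solution, and it is smooth for $t>0$.* Starting at a small positive time, we conclude that our $v$ is global.

The energy identity gives $\|v(t)\|_{L^2}\lesssim e^{-\pi^2t}$ for $t\ge1$, and $\int_1^\infty\|v\|_{H^1}^2dt<\infty$. So $\|v\|_{H^1}$ takes arbitrarily small values. Lemma 3(iii) with $q=2$ then shows that each Sobolev norm of $v$ is bounded for large $t$. Interpolating with the $L^2$ decay gives
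$$\|v(t)\|_{C^n}+\varepsilon^{-2}\|D_\varepsilon(v(t))\|_{W^{n,q}}\le C_{n,t_*}e^{-2t}\qquad(t\ge t_*>0).\tag{17}$$

With $a=v+v_\varepsilon$, the error satisfies $V(0)=0$ and
$$\partial_tV-\Delta V=-B_\varepsilon(a,V)-D_\varepsilon(v)=-B_0(a,V)-D_\varepsilon(v_\varepsilon).\tag{18}$$

### 4.3 Short times

We use the second form of (18). Fix $\kappa$ as in the theorem and $\theta\in(2\kappa-1,1)$. For small $T\le1$ put
$$Z=\sup_{0<t\le T}\big(t^{\kappa-1/2}\|V(t)\|+t^\kappa\|V(t)\|_{W^{1,q}}\big).$$
This is finite, because $V$ is bounded in $L^q$ and $\kappa>\frac12>\gamma$.

*The source term.* Note that $1+d/2-2/q=\max\{\frac12,1-\frac1q\}<\kappa$. Apply (12) and Lemma 3(i), using $\|f\|_{\infty,q^*}\lesssim|f|_{d+\delta}$ with a small $\delta>0$. We get
$$\|R(v_\varepsilon(t))\|\lesssim t^{-\kappa},\qquad\|\nabla_HR(v_\varepsilon(t))\|\lesssim t^{-\kappa-1/2}.$$
Now $D_\varepsilon=\varepsilon^2\nabla_H(\partial_zA_\varepsilon^{-1})R$, and $\partial_zA_\varepsilon^{-1}$ is uniformly bounded on $L^q$. For $i=0,1$ it follows that
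$$\|\nabla^i\mathcal ID_\varepsilon(v_\varepsilon)(t)\|\lesssim\varepsilon^2\int_0^{t/2}t^{-\frac{i+1}2}\tau^{-\kappa}d\tau+\varepsilon^2\int_{t/2}^t(t-\tau)^{-\frac i2}t^{-\kappa-\frac12}d\tau\lesssim\varepsilon^2t^{\frac{1-i}2-\kappa}.$$

*The linear term.* Write
$$2B_0(a,V)=\mathbb P\Big[\operatorname{div}F+\sum_j\partial_z(W\Delta_ja)\Big],\qquad\operatorname{div}F=\operatorname{div}(u[a]\otimes V)+\operatorname{div}_H(V\otimes a).$$
Lemma 1 and its proof give
$$\|F\|\lesssim|a|_{1+2/q}\|V\|,\qquad\|\operatorname{div}F\|\lesssim|a|_{1+2/q}\|V\|_{W^{1,q}},$$
$$\|W\Delta_ja\|+2^{-j}\|\partial_z(W\Delta_ja)\|\lesssim2^{2j/q}\|\Delta_ja\|\,\|V\|_{W^{1,q}}.$$
For any tensor $G$, the geometric mean of two heat estimates gives
$$\|\nabla^ie^{h\Delta}\operatorname{div}G\|\lesssim h^{-(i+\theta)/2}\|G\|^\theta\|\operatorname{div}G\|^{1-\theta}.$$
Apply this to each term, and use Lemma 3(i) with $r=1+2/q$ and $r=1-\theta+2/q$. For $\tau\le T$ we obtain
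$$\|\nabla^ie^{h\Delta}B_0(a,V)(\tau)\|\le\mu(T)\,Z\,h^{-(i+\theta)/2}\tau^{-\kappa-(1-\theta)/2},$$
where $\mu(T)\to0$ as $T\to0$, uniformly in $\varepsilon$. Both singularities are integrable by the choice of $\theta$. Hence
$$\|\nabla^i\mathcal IB_0(a,V)(t)\|\lesssim\mu(T)Z\,t^{(1-i)/2-\kappa}.$$

Altogether $Z\le C\varepsilon^2+C\mu(T)Z$. We fix $T$, independent of $\varepsilon$, so small that
$$Z\lesssim\varepsilon^2.\tag{19}$$

### 4.4 Higher derivatives

Let $t_0\ge t_*>0$ and $0<h\le1$. Suppose that $|v_\varepsilon|_\rho\le N$ on $[t_*/2,t_0+h]$. By Lemma 3(ii), each $C^n$ norm of $a$ is bounded on $[t_0,t_0+h]$, uniformly in $\varepsilon$ and $t_0$. There (10) gives $\|B_\varepsilon(a,V)\|_{W^{n,q}}\lesssim\|V\|_{W^{n+1,q}}$. By (17) and the first form of (18),
$$\|V(t)\|_{W^{n+1,q}}\lesssim\frac{\|V(t_0)\|_{W^{n,q}}}{\sqrt{t-t_0}}+\int_{t_0}^t\frac{\|V(\tau)\|_{W^{n+1,q}}+\varepsilon^2e^{-2\tau}}{\sqrt{t-\tau}}\,d\tau.$$
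The singular Gronwall inequality yields
$$\|V(t_0+h)\|_{W^{n+1,q}}\le C(n,N,h,t_*)\big(\|V(t_0)\|_{W^{n,q}}+\varepsilon^2e^{-t_0}\big).\tag{20}$$
In particular, (19) and (20) give $|V(T)|_\rho\lesssim\|V(T)\|_{W^{2,q}}\lesssim\varepsilon^2$.

### 4.5 Long times

Let $g(t)=e^t|V(t)|_\rho$ for $t\ge T$. As long as $g\le1$, we have $|a(t)|_\rho\lesssim e^{-t}$. Then (10) and (16)–(18) imply
$$g(t)\le C\varepsilon^2+C\int_T^t(t-\tau)^{-\rho/2}e^{-(t-\tau)}e^{-\tau}g(\tau)\,d\tau.$$
Choose $r<\infty$ with $r'\rho<2$. By Hölder's inequality,
$$g(t)^r\le C\varepsilon^{2r}+C\int_T^te^{-r\tau}g(\tau)^r\,d\tau.$$
Gronwall's inequality gives $g\le C\varepsilon^2$, with $C$ independent of time. For small $\varepsilon$, continuity and Lemma 3(ii) show that the solution is global and that this bound persists.

Now iterate (20), and recall that $W=w[V]$. Together with (19), this proves both estimates of Theorem C.

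### 4.6 Optimality

Suppose that $\varepsilon^{-2}V\to0$ in distributions along a sequence. By the estimates just proved and (18), $\varepsilon^{-2}V$ and its time derivative are bounded in every $C^n$, locally uniformly in $t>0$. By Arzelà–Ascoli, the convergence holds in every $C^n$, locally uniformly in $t>0$.

Divide the first form of (18) by $\varepsilon^2$ and pass to the limit. This gives $\nabla_H\partial_z^{-2}Q(v)=0$. So all Fourier coefficients of $Q(v)$ with $\xi_H\ne0$ and $\xi_3\ne0$ vanish. Hence $D_\varepsilon(v)=0$ for every $\varepsilon$, and $v_\varepsilon=v$ by uniqueness. ∎

## 5. Proof of Theorem A

We run one argument in two settings:

- **Setting I**, always available: $\iota a=a$.
- **Setting II**, for $m=2$ and $\alpha\ge1$: $\iota a=u[a]$.

For a time interval $I$, let $\|a\|_{S(I)}=\big\||\iota a|_\sigma\big\|_{L^{2p}(I)}$. In both settings, admissible fields satisfy
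$$\|\iota B_\varepsilon(a,b)\|_{L^p(I;L^q)}\lesssim\|a\|_{S(I)}\|b\|_{S(I)}.\tag{21}$$
In Setting I this follows from (10). In Setting II we also need the vertical component. Since $\operatorname{div}_H(u\cdot\nabla v)=Q(v)-\partial_z(u\cdot\nabla w)$, formula (9) gives
$$w[B_\varepsilon(v)]=u\cdot\nabla w-R(v)+M_\varepsilon R(v).$$
Here $\|u\cdot\nabla w\|\le\|u\|_{2q,\infty}\|\nabla w\|_{2q,q}\lesssim|u|_\rho^2$ and $\|R(v)\|\lesssim|u|_{1+d/2}^2$. Polarization proves (21).

We use maximal regularity of the Laplacian on mean-zero functions and the trace embedding $\mathbb E_1\subset L^\infty(0,\infty;X)$; see [16]. Together with (13), they give for $a=e^{t\Delta}a_0+\mathcal If$
$$\|a\|_{S(0,\infty)}\lesssim\|\mathcal N(\iota a)\|_{L^p(0,\infty)}^{1/2}\lesssim\|\iota a\|_{\mathbb E_1}\lesssim\|\iota a_0\|_X+\|\iota f\|_{\mathbb E_0}.\tag{22}$$
The constants in (21) and (22) depend only on $p,q$.

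Thus $\mathcal IB_\varepsilon$ is a bounded bilinear map on $S(0,T)$, uniformly in $T$ and $\varepsilon$. This gives uniqueness in $\mathbb E_1$, by absorption on short intervals. Also $\|e^{t\Delta}v_0\|_{S(0,T)}\to0$ as $T\to0$. So for small $T$ the Picard iterates of Lemma 3 also converge in $S(0,T)$, and
$$\|v_\varepsilon\|_{S(0,T)}\le2\|e^{t\Delta}v_0\|_{S(0,T)}\qquad(0\le\varepsilon\le1).$$
On $(T,\infty)$ we have (17) and Theorem C. Hence $v$ and $v_\varepsilon$ are uniformly bounded in $S(0,\infty)$. By (21) and (22), $\iota v$ and $\iota v_\varepsilon$ belong to $\mathbb E_1$.

For small fixed $T$, the first form of (18) gives
$$\|V\|_{S(0,T)}\le\tfrac12\|V\|_{S(0,T)}+C\|\iota D_\varepsilon(v)\|_{\mathbb E_0}.$$
Theorem C gives $\|V\|_{S(T,\infty)}\lesssim\varepsilon^2$. Using (18), (21) and (22) once more, we obtain
$$\|\iota V\|_{\mathbb E_1}\lesssim\|\iota D_\varepsilon(v)\|_{\mathbb E_0}+\varepsilon^2.\tag{23}$$

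**(a)** Insert Proposition 2 and (22) into (23) in Setting I. Note that $r_1=r_2$ when $\alpha<1$.

**(b)** Add (23) in Setting I to $\varepsilon$ times (23) in Setting II. By (9),
$$\|(V,\varepsilon W)\|_{\mathbb E_1}\lesssim\varepsilon\|M_\varepsilon R(v)\|_{\mathbb E_0}+\varepsilon^2.\tag{24}$$
This is $O(r_2(\varepsilon))$ by Proposition 2. It is $o(\varepsilon)$ because $R(v)\in\mathbb E_0$ and $M_\varepsilon\to0$ strongly.

**(c)** The hypothesis implies $v_0\in\mathcal X_2$. By (24) and (5), it suffices to prove $\nabla_HR(v)\in\mathbb E_0$.

Let $v^h$ be the translate of $v$ by $he_i$, $i\in\{1,2\}$, and let $b=(v^h-v)/h$. Then
$$b=e^{t\Delta}b(0)-\mathcal IB_0(v+v^h,b),$$
and $b(0)$ is bounded in $X$ uniformly in $h$. In Setting I, $b$ is bounded in $S(0,T)$ by the same absorption, and in $S(T,\infty)$ by (17). It is therefore bounded in $\mathbb E_1$, so $\partial_iv\in\mathbb E_1$.

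Differentiate the second line of (6). By (3) and (11),
$$\|\partial_iR(v)\|\lesssim|u|_\sigma|\partial_iv|_\sigma+\|v\|_{\infty,q^*}\|\partial_iv\|_{W^{2,q}}.$$
Since $2q>2$ and $d-1/q<s$, Morrey's inequality in $x$ and (2) give
$$\|v\|_{\infty,q^*}\lesssim\|v\|_{2q,q^*}+\|\nabla_Hv\|_{2q,q^*}\lesssim\|v\|_X+\|\nabla_Hv\|_X.$$
The right side is bounded in time. Hence $\partial_iR(v)\in\mathbb E_0$. ∎

## 6. Proof of Theorem B

We first show that Proposition 2 is attained on solutions of the heat equation.

**Lemma 4.** For small $\varepsilon$ there are $\phi,\psi$, bounded in $\mathcal X_m$ uniformly in $\varepsilon$, such that
$$\|D_\varepsilon(e^{t\Delta}\phi,e^{t\Delta}\psi)\|_{\mathbb E_0(T)}\gtrsim r_m(\varepsilon).$$

*Proof.* Write $Q$ and $D_\varepsilon$ for these forms evaluated at $(e^{t\Delta}\phi,e^{t\Delta}\psi)$.

**Case $\alpha>m=2$.** Take $\phi=\cos(\pi z)e_1$ and $\psi=\cos(2\pi x_1)\cos(\pi z)e_1$. Then $Q$ is a nonzero multiple of $e^{-6\pi^2t}\cos(2\pi x_1)\sin^2(\pi z)$. So $\|D_\varepsilon\|_{\mathbb E_0(T)}\simeq\varepsilon^2$.

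**A criterion for the other cases.** Put $t=\varepsilon^2\tau$, $x=\varepsilon y$, and
$$\Theta(\tau,y)=\int_{-1}^1Q\cos(2\pi z)\,dz,\qquad G(\tau,y)=\int_{-1}^1D_\varepsilon\cos(2\pi z)\,dz.$$
By (7), $(4\pi^2-\Delta_y)G=\varepsilon\nabla_y\Theta$.

Suppose that, for some numbers $\Lambda=\Lambda(\varepsilon)$, the functions $\Theta/\Lambda$ converge locally uniformly on $[0,\infty)\times\mathbb R^2$ to a limit that is not constant in $y$ at $\tau=0$. Test the equation for $G$ against a suitable fixed compactly supported function. This shows that the $L^p_\tau L^q_y$ norm of $G$ on a fixed compact set is at least $c\varepsilon|\Lambda|$. Rescaling gives
$$\|D_\varepsilon\|_{\mathbb E_0(T)}\gtrsim\varepsilon^{1+2/p+2/q}|\Lambda|=\varepsilon^{3-s+2/q}|\Lambda|.\tag{25}$$

**Building blocks.** Fix $\eta\in C_c^\infty(\{|y|<\frac12\})$ equal to $1$ near $0$. Fix $\chi=\Xi'$, where $\Xi\not\equiv0$ is smooth, odd, and supported in $\{\frac12<|z|<1\}$. With $\nabla^\perp=(\partial_2,-\partial_1)$, set
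$$\Phi^{(1)}=y_1^2\eta\,e_1,\qquad\Phi^{(2)}=\nabla^\perp\big(\tfrac12(y_2^2-y_1^2)\eta\big).$$
The compactly supported functions $\partial_1\operatorname{div}\Phi^{(1)}$, $\operatorname{tr}((\nabla\Phi^{(2)})^2)$ and $\partial_1\Phi^{(2)}_2$ are nonzero at $0$. So none of them is constant.

We always take the periodic extension of
$$\psi=\varepsilon^{s-2/q}\Phi(x/\varepsilon)\zeta(z).$$
Here $\Phi$ is one of the two fields above. The function $\zeta$ is even, has mean zero, and satisfies $\|\zeta^{(i)}\|_{L^q}\lesssim\varepsilon^{-i}$ for $i\le2$. Then $\|\psi\|\lesssim\varepsilon^s$ and $\|\psi\|_{W^{2,q}}\lesssim\varepsilon^{s-2}$. So $\psi$ is bounded in $X=(L^q,W^{2,q})_{s/2,p}$. If $\Phi=\Phi^{(2)}$, then $w[\psi]=0$, and $\psi$ is bounded in $\mathcal X_2$.

The heat flow of $\psi$ factorizes. In the variables $(\tau,y)$, the periodic heat flow of $\Phi(x/\varepsilon)$ converges locally, with all derivatives, to the planar heat flow $\Phi_\tau=e^{\tau\Delta_y}\Phi$.

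**Case $\alpha<m$.** Take $\phi=\psi$ and $\Phi=\Phi^{(2)}$. Let $\zeta=\cos\pi z$ if $q\ge2$, and $\zeta=\varepsilon^{-1/q}\chi(z/\varepsilon)$ if $q<2$. In both cases
$$\int_{-1}^1(e^{t\partial_z^2}\zeta)^2\cos(2\pi z)\,dz=\varepsilon^{2/q-d}(c(\tau)+o(1)),$$
where $c(\tau)=\frac12$ or $c(\tau)=\|e^{\tau\partial_z^2}\chi\|_{L^2(\mathbb R)}^2$, respectively. Thus $\Theta/\Lambda\to c(\tau)\operatorname{tr}((\nabla\Phi_\tau)^2)$ with $\Lambda=\varepsilon^{2s-2-2/q-d}$. The bound (25) is $\varepsilon^{1+s-d}=\varepsilon^\alpha$.

**The slowly varying field.** In the two remaining cases $\phi$ varies much more slowly than $\psi$. Let
$$J=\lfloor\tfrac1{20}\log_2(1/\varepsilon)\rfloor,\qquad\eta_J(x)=J^{-1/p}\sum_{j=1}^J\eta(2^jx).$$
For bounded $y$ and small $\varepsilon$, all these cutoffs equal $1$ near $x=\varepsilon y$. There $\eta_J=J^{1-1/p}$.

Each $\phi$ below is either fixed, or has the form $J^{-1/p}\sum_{j=1}^J\phi_j$ with $\|\phi_j\|\lesssim2^{-js}$ and $\|\phi_j\|_{W^{2,q}}\lesssim2^{j(2-s)}$. By (4) it is bounded in $X$. In each case $\|\phi\|_{C^4}+\|\zeta\|_{C^2}\lesssim2^{5J}\le\varepsilon^{-1/4}$. For bounded $\tau$, the heat flow therefore changes $\nabla u[\phi]$ and $\zeta$ by $O(\varepsilon^{7/4})$ in the supremum norm. These changes contribute $o(|\Lambda|)$ in the computations below.

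**Case $\alpha=m=2$.** Here $s=1+2/q$. Take
$$\Phi=\Phi^{(2)},\qquad\zeta=\cos\pi z,\qquad\phi=\cos(\pi z)\nabla^\perp\big(\tfrac12x_2^2\eta_J\big).$$
Both vertical velocities vanish, and $\phi=J^\lambda x_2\cos(\pi z)e_1$ near $x=\varepsilon y$. Hence $\Theta/\Lambda\to\frac12\partial_1(\Phi_\tau)_2$ with $\Lambda=J^\lambda$. The bound (25) is $\varepsilon^2J^\lambda$.

**Case $\alpha\ge m=1$.** Take $\Phi=\Phi^{(1)}$. We choose $\phi$ equal to a shear $f(z)e_1$ near $x=\varepsilon y$. The leading part of $Q$ is then $f'(z)\,\partial_1w[e^{t\Delta}\psi]$. Hence $\Theta/\Lambda\to-\partial_1\operatorname{div}\Phi_\tau$, where
$$\Lambda=\varepsilon^{s-2/q-2}\,\Gamma,\qquad\Gamma=\int_{-1}^1f'\,(\partial_z^{-1}\zeta)\cos(2\pi z)\,dz,$$
provided that $|\Gamma|\gtrsim1$. The bound (25) is $\varepsilon|\Gamma|$. We make the following choices.

- If $\alpha>1$, take $\phi=\cos(\pi z)e_1$ and $\zeta=\cos\pi z$. Then $\Gamma=\frac12$.
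- If $\alpha=1$ and $q\ge2$, so that $s=2/q$, take $\phi=\eta_J\cos(\pi z)e_1$ and $\zeta=\cos\pi z$. Then $\Gamma=\frac12J^\lambda$.
- If $\alpha=1$ and $q<2$, so that $s=4/q-1$, take
$$\phi=J^{-1/p}\sum_{j=1}^J2^{j/q'}\eta(2^jx)\chi(2^jz)\,e_1,\qquad\zeta=J^{-1/q}\sum_{j=1}^J2^{j/q}\chi(2^jz).$$

In the last case the vertical supports of the summands are disjoint. So $\|\zeta\|_{L^q}\simeq1$, and
$$\Gamma=J^{-1/p-1/q}\sum_{j=1}^J\int\chi'(z)\,\Xi(z)\cos(2^{1-j}\pi z)\,dz.$$
The integrals tend to $-\int\chi^2\ne0$ as $j\to\infty$. Hence $|\Gamma|\simeq J^\lambda$. ∎

### Passage to the nonlinear problem

Use Setting II if $m=2$ and $\alpha\ge1$, and Setting I otherwise. Write $\|a\|_{\mathbb F}=\|\iota a\|_{\mathbb E_1}$. Proposition 2, (22) and polarization give
$$\|D_\varepsilon(a,b)\|_{\mathbb E_0}\lesssim r_m(\varepsilon)\|a\|_{\mathbb F}\|b\|_{\mathbb F}.\tag{26}$$

Let $\mathcal U$ have small radius $\delta_0$. By (21), (22) and the contraction principle, every $v_0\in\mathcal U$ has a global solution for all $\varepsilon\in[0,1]$. It has $\mathbb F$-norm $O(\delta_0)$ and is Lipschitz in $v_0$. So $E_\varepsilon(v_0)=\|V\|_{\mathbb E_1(T)}$ is continuous on $\mathcal U$.

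Apply (21) and (22), in Setting I, to the first form of (18). Uniformly on $\mathcal U$, this gives
$$\|D_\varepsilon(v)\|_{\mathbb E_0(T)}\lesssim E_\varepsilon(v_0)\lesssim\|D_\varepsilon(v)\|_{\mathbb E_0}\lesssim r_m(\varepsilon).\tag{27}$$
This proves the upper bound.

By Lemma 4 and polarization, for each small $\varepsilon$ there is $\phi$ with $\|\phi\|_{\mathcal X_m}\le1$ such that $h=e^{t\Delta}\phi$ satisfies
$$\|D_\varepsilon(h)\|_{\mathbb E_0(T)}\ge c_0r_m(\varepsilon).$$
The constant $c_0>0$ is independent of $\varepsilon$ and $\delta_0$.

Take any closed ball in $\mathcal U$, with centre $v_0$ and radius $\delta>0$. Let $v$ and $v+a^\pm$ solve the primitive equations with data $v_0$ and $v_0\pm\delta\phi$. Then
$$a^\pm=\pm\delta h-2\mathcal IB_0(v,a^\pm)-\mathcal IB_0(a^\pm).$$
These two equations and their sum give
$$\|a^\pm\|_{\mathbb F}\lesssim\delta,\qquad\|a^\pm\mp\delta h\|_{\mathbb F}\lesssim\delta_0\delta,\qquad\|a^++a^-\|_{\mathbb F}\lesssim\delta^2.$$
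By (26), in $\mathbb E_0(T)$ we have
$$
\begin{aligned}
D_\varepsilon(v+a^+)+D_\varepsilon(v+a^-)-2D_\varepsilon(v)&=D_\varepsilon(a^+)+D_\varepsilon(a^-)+2D_\varepsilon(v,a^++a^-)\\
&=2\delta^2D_\varepsilon(h)+O\big(\delta_0\delta^2r_m(\varepsilon)\big).
\end{aligned}
$$
Choose $\delta_0$ small compared with $c_0$. Then (27) yields
$$\max\{E_\varepsilon(v_0),\,E_\varepsilon(v_0+\delta\phi),\,E_\varepsilon(v_0-\delta\phi)\}\ge c\,\delta^2r_m(\varepsilon).\tag{28}$$
This proves the lower bound.

Finally, consider the sets
$$F_n=\{v_0\in\mathcal U:\ E_\varepsilon(v_0)\le n\,\omega(\varepsilon)r_m(\varepsilon)\text{ for all }0<\varepsilon\le1/n\},\qquad n\ge2.$$
They are closed in $\mathcal U$. By (28) and $\omega\to0$, they have empty interior. Every datum outside the meagre set $\bigcup_nF_n$ has the asserted infinite upper limit. ∎

## References

1. P. Azérad, F. Guillén, *Mathematical justification of the hydrostatic approximation in the primitive equations of geophysical fluid dynamics*, SIAM J. Math. Anal. 33 (2001), 847–859.
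2. J. Bergh, J. Löfström, *Interpolation Spaces*, Springer, 1976.
3. H. Brezis, T. Gallouet, *Nonlinear Schrödinger evolution equations*, Nonlinear Anal. 4 (1980), 677–681.
4. C. Cao, E. S. Titi, *Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics*, Ann. of Math. 166 (2007), 245–267.
5. K. Furukawa, Y. Giga, M. Hieber, A. Hussein, T. Kashiwabara, M. Wrona, *Rigorous justification of the hydrostatic approximation for the primitive equations by scaled Navier–Stokes equations*, Nonlinearity 33 (2020), 6502–6516; arXiv:1808.02410.
6. K. Furukawa, Y. Giga, M. Hieber, A. Hussein, T. Kashiwabara, M. Wrona, *The three limits of the hydrostatic approximation*, arXiv:2312.03418.
7. K. Furukawa, Y. Giga, T. Kashiwabara, *The hydrostatic approximation for the primitive equations by the scaled Navier–Stokes equations under the no-slip boundary condition*, arXiv:2006.02300.
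8. K. Furukawa, T. Kashiwabara, *Justification of the hydrostatic approximation of the primitive equations in anisotropic space $L^\infty_HL^q_{x_3}(\mathbb T^3)$*, arXiv:2109.02879.
9. Y. Giga, M. Gries, M. Hieber, A. Hussein, T. Kashiwabara, *Analyticity of solutions to the primitive equations*, Math. Nachr. 293 (2020).
10. M. Hieber, T. Kashiwabara, *Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces*, Arch. Ration. Mech. Anal. 221 (2016), 1077–1115.
11. T. Kato, *Strong $L^p$-solutions of the Navier–Stokes equation in $\mathbb R^m$, with applications to weak solutions*, Math. Z. 187 (1984), 471–480.
12. V. Lemarié, *From anisotropic Navier–Stokes equations to primitive equations for the ocean and atmosphere*, arXiv:2406.01104.
13. V. Lemarié, *The primitive equations for the ocean and atmosphere in anisotropic spaces*, arXiv:2507.07546.
14. J. Li, E. S. Titi, *The primitive equations as the small aspect ratio limit of the Navier–Stokes equations: rigorous justification of the hydrostatic approximation*, J. Math. Pures Appl. 124 (2019), 30–58; arXiv:1706.08885.
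15. J. Li, E. S. Titi, G. Yuan, *The primitive equations approximation of the anisotropic horizontally viscous 3D Navier–Stokes equations*, J. Differential Equations 306 (2022), 492–524.
16. J. Prüss, G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Birkhäuser, 2016.
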